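\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\depth}{\operatorname{depth}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

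\title[The normalized depth function of an edge ideal]
{The normalized depth function of an edge ideal is non-increasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{AMS Classification 2020: 13C15, 13F55, 05E40, 05C69, 05C70.}

\begin{abstract}
Let $I(G)\subset R$ be the edge ideal of a graph $G$, and let $I(G)^{[q]}$ be its $q$th squarefree power. We prove that the normalized depth function $q\mapsto\depth R/I(G)^{[q]}-(2q-1)$ is non-increasing for every graph and over every field. This settles the edge ideal case of a conjecture of Erey, Herzog, Hibi and Saeedi Madani, which is known to fail for general squarefree monomial ideals. We also prove that, if $G$ has no isolated vertices, the depth equals $2q-1$ for every $q$ between the domination number and the matching number of $G$. The main tool is a truncation of the complexes that compute the local cohomology of $I(G)^{[q]}$. It allows us to turn a hypothetical increase of the normalized depth into a dominating set that rules the increase out.
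\end{abstract}

\maketitle

\section{Introduction}

The depth of the powers of a squarefree monomial ideal need not decrease with the exponent~\cite{KSS14}. Edge ideals were long expected to behave better, and Wang and Lu~\cite{WL26} recently proved that the depth of their ordinary powers is indeed non-increasing. This paper treats the corresponding problem for \emph{squarefree powers}, which go back to~\cite{BHZ18,EHHM22}. Let $G$ be a graph with matching number $\nu(G)$, let $\K$ be a field, and let $I(G)\subset R=\K[x_v:v\in V(G)]$ be the edge ideal. The ideal $I(G)^{[q]}$ is generated by the squarefree monomials in $I(G)^q$, and it is nonzero exactly for $q\le\nu(G)$. Erey, Herzog, Hibi and Saeedi Madani~\cite{EHHS24} observed that $\depth R/I(G)^{[q]}\ge2q-1$, and they introduced the \emph{normalized depth function}
\[
g_G(q)=\depth R/I(G)^{[q]}-(2q-1),\qquad 1\le q\le\nu(G).
\]
They defined this function for all squarefree monomial ideals and conjectured that it never increases. Seyed Fakhari~\cite{SF24} disproved the general conjecture, and pointed out that the following case might still be true.

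\begin{conj}[{\cite{EHHS24}}]\label{conj}
For every graph $G$, the function $g_G$ is non-increasing.
\end{conj}

Only special cases have been known. For graphs without isolated vertices, it is shown in~\cite{EHHS24} that $g_G(\nu(G))=0$, and that $g_G(1)=0$ forces $g_G$ to vanish identically. Ficarra, Herzog and Hibi~\cite{FHH23} treated certain cochordal graphs, and Crupi, Ficarra and Lax~\cite{CFL25} proved the conjecture for forests. Ghosh and Selvaraja~\cite{GS26} computed $g_G$ for whisker cycles, as predicted by Das, Roy and Saha~\cite{DRS24}, and proposed an approach to all whisker graphs. To our knowledge, even the implication $g_G(q)=0\Rightarrow g_G(q+1)=0$ was open. We prove the conjecture in full.

\begin{theorem}[Theorem~\ref{thm:main}]\label{intro-main}
Let $G$ be a graph and $1\le q<\nu(G)$. Then, over every field, $g_G(q+1)\le g_G(q)$. Equivalently,
\[
\depth R/I(G)^{[q+1]}\le\depth R/I(G)^{[q]}+2 .
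\]
\end{theorem}

In particular, the exponents at which the depth is as small as possible form an interval ending at $\nu(G)$. Our second result, which is an ingredient of the first, bounds the start of this interval. In Section~\ref{sec:whisker} we attach to each vertex set $B$ an integer $\lambda(B)\le|B|$. It equals $(|B|+1)/2$ when $G[B]$ is factor-critical, and Remark~\ref{rem:mu} describes it in general.

\begin{theorem}[Theorem~\ref{thm:dom}]\label{intro-dom}
Let $G$ be a graph without isolated vertices, and let $B$ be a dominating set. Then $g_G(q)=0$ for all $\lambda(B)\le q\le\nu(G)$. In particular, this holds for all $q$ between the domination number and the matching number.
\end{theorem}

The case in which $B$ is a clique on $2q-1$ vertices was proved in~\cite{EHHS24}.

For ordinary powers one can raise the exponent by using the same edge repeatedly, and this is done in~\cite{WL26}. For squarefree powers each vertex is available only once, and a local cohomology class may be killed by every edge. Our proof handles such classes in three stages.

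\emph{Whiskering.} We work with a family of filtered complexes, called \emph{boxes}. It contains the complexes computing the local cohomology of $I(G)^{[q]}$ as well as the cost complexes of~\cite{GS26}. The effect of deleting an edge is controlled by the box in which both of its ends carry a whisker (Lemma~\ref{lem:edge}), and whiskers can be removed again without increasing the normalized degree (Proposition~\ref{prop:real}).

\emph{Truncation.} Deleting several edges produces obstructions in higher squarefree powers, about which a counterexample gives no information. We construct a quotient complex in which each such obstruction forces a class in a lower power (Proposition~\ref{prop:trunc}). In this quotient an extremal class survives the deletion of a large set of edges.

\emph{Domination.} Once these edges are gone, we split off connected vertex sets one after another (Proposition~\ref{prop:split}). We end with a nearly dominating set for which $\lambda$ is small, and Theorem~\ref{intro-dom} gives a contradiction.

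\vskip 2mm
\noindent
\emph{Organization:}
Boxes are defined in Section~\ref{sec:pre}, and the operations on them are studied in Section~\ref{sec:whisker}. The truncated complex is built in Section~\ref{sec:trunc}. Theorems~\ref{intro-dom} and~\ref{intro-main} are proved in Sections~\ref{sec:dom} and~\ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

This section sets up the language in which the proofs are written. Throughout, $G$ is a finite simple graph on a vertex set $V$. For $B\subseteq V$, let $N[B]$ consist of $B$ and all its neighbors, let $N(B)=N[B]\setminus B$, and let $c(B)$ be the number of connected components of the induced subgraph $G[B]$. The set $B$ is \emph{dominating} if $N[B]=V$. We write $G-e$ and $G/e$ for the deletion and the contraction of an edge; parallel edges are identified after a contraction.

\subsection{Filtered complexes}
A \emph{filtered complex} is a cochain complex $(C,\partial)$ of finite-dimensional $\K$-vector spaces with subcomplexes $J^k=J^kC$, $k\in\mathbb Z$, such that $J^{k+1}\subseteq J^k$. The cohomological degree is called the \emph{size}. We put $\gr^kC=J^k/J^{k+1}$ and $\gr C=\bigoplus_k\gr^kC$.

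\begin{definition}
A \emph{class of type $(k,d)$} of $C$ is a nonzero element of $H^{2k+d}(J^kC)$. A \emph{graded class of type $(k,d)$} is a nonzero element of $H^{2k+d}(\gr^kC)$. In both cases $k$ is the \emph{level}, $d$ is the \emph{excess}, and $k+d$ is the \emph{strand}.
\end{definition}

We call $C$ \emph{proper} if it has a contracting homotopy that maps $J^{k+1}$ into $J^k$ for all $k$. The inclusions $J^{k+1}\subseteq J^k$ are then null-homotopic, so
\begin{equation}\label{eq:split}
H^i(\gr^kC)\cong H^i(J^kC)\oplus H^{i+1}(J^{k+1}C).
\end{equation}
Thus a proper complex has a graded class of type $(k,d)$ if and only if it has a class of type $(k,d)$ or $(k+1,d-1)$. Let $p_C=\sum\dim H^{2k+d}(J^kC)\,x^ky^d$, and define $p^{\gr}_C$ in the same way from $\gr C$. Then \eqref{eq:split} reads $p_C^{\gr}=(1+y/x)p_C$. The series $p^{\gr}$ is multiplicative under tensor products by the K\"unneth formula. Hence
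\begin{equation}\label{eq:kunneth}
p_{C\otimes C'}=p_C\cdot p^{\gr}_{C'}\qquad\text{if $C$ is proper.}
\end{equation}

\subsection{States and boxes}
A \emph{state} is a vector $a\in\{0,1,2\}^V$. States are ordered coordinatewise. Put $F(a)=\{v:a_v=1\}$ and $|a|=\sum a_v$. The \emph{cost} of $a$ is
\[
f(a)=f_G(a)=|\{v:a_v=2\}|+\nu(G[F(a)]).
\]
One may think of a vertex in state $2$ as being matched to a whisker. Raising one coordinate by $1$ raises the cost by $0$ or $1$, and $|a|\ge2f(a)$. If $a_v=0$, we write $a+v$ for the state obtained by setting $a_v=1$.

\begin{definition}
A \emph{box} $\bb$ of $G$ is a partition $V=O\sqcup P\sqcup U\sqcup Y$ into \emph{open}, \emph{pinned}, \emph{whiskered} and \emph{deleted} vertices. These are allowed the values $\{0,1\}$, $\{1\}$, $\{1,2\}$ and $\{0\}$, respectively. The box is \emph{plain} if $U=Y=\emptyset$, and \emph{proper} if $O\cup U\ne\emptyset$.

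Let $C(\bb)$ be the exterior algebra on $e_v$, $v\in O\cup U$, with differential given by left multiplication by $\sum e_v$. We identify the monomial $e_S$ with the allowed state in which exactly the vertices of $S$ take the larger of their two values. A state $a$ has size $|a|$, and $J^kC(\bb)$ is spanned by the states of cost at least $k$. A \emph{class of $\bb$} is a class of $C(\bb)$. If it has type $(k,d)$, its \emph{weight} is
\[
2k+d-|P|-|U| .
\]
\end{definition}

If $\bb$ is proper, then so is $C(\bb)$, a homotopy being the contraction $\partial/\partial e_v$. Since $|a|\ge2f(a)$, no class or graded class of a box has negative excess, and every nonzero cocycle of size $2k$ in $J^k$ is a class. Consequently, \emph{classes of excess zero persist when edges are added to the graph}. They also persist when pinned vertices are opened.

\begin{lemma}\label{lem:hochster}
For $1\le q\le\nu(G)$, the number $g_G(q)$ is the least excess of a class of level $q$ of a plain box of $G$.
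\end{lemma}
\begin{proof}
This is the computation behind Hochster's formula \cite[Section~5.3]{BH93}. The \v{C}ech complex of the module $I(G)^{[q]}$ is acyclic in every multidegree with a positive entry. In a nonpositive multidegree with support $P$, it has one basis vector for each $F\supseteq P$ with $\nu(G[F])\ge q$. So it equals $J^qC(\bb)$, where $\bb$ is the plain box with pinned set $P$. Finally, $\depth I(G)^{[q]}=\depth R/I(G)^{[q]}+1=2q+g_G(q)$.
\end{proof}

\begin{lemma}[{\cite[Section~3]{EHHS24}}]\label{lem:top}
If $G$ is nonempty and has no isolated vertices, then $g_G(\nu(G))=0$. Hence the box in which all vertices are open has a class of type $(\nu(G),0)$.
\end{lemma}

\subsection{The Tutte matrix}
The Tutte matrix of a graph $H$ is the skew-symmetric matrix with independent indeterminates at the edges of $H$ and zeros elsewhere. Its principal submatrix on $F\subseteq V(H)$ has rank $2\nu(H[F])$; see \cite[Section~8.2]{LP09}. Let $L(F)$ be the kernel of this submatrix, regarded as a space of vectors supported on $F$, and put $L(a)=L(F(a))$. Let $\alpha_v$ be the linear form given by row $v$.

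\begin{lemma}\label{lem:tutte}
Let $a,a'$ be states of $H$, and let $f=f_H$.
\begin{enumerate}
\item Let $a_v=0$. If $\alpha_v$ vanishes on $L(a)$, then $f(a+v)=f(a)$, and $L(a)$ is the hyperplane of $L(a+v)$ on which the $v$th coordinate is zero. Otherwise $f(a+v)=f(a)+1$ and $L(a+v)=L(a)\cap\ker\alpha_v$.
\item If $a\le a'$ and $f(a)=f(a')$, then $L(a)\subseteq L(a')$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vectors of $L(a+v)$ with $v$th coordinate zero form the space $L(a)\cap\ker\alpha_v$. By the rank formula, $\dim L(a+v)-\dim L(a)$ is $1$ if the cost is unchanged and $-1$ otherwise. This gives (1). For (2), raise one coordinate at a time. A step from $0$ to $1$ is the first case of (1), and a step from $1$ to $2$ is the second case read backwards.
\end{proof}

\vskip 2mm
\noindent
\textbf{Conventions.}
When the cost is computed in a graph $H$ other than $G$, we add a subscript, as in $J_H^k$. The symbols $N(B)$, $N[B]$ and $c(B)$ always refer to $G$.

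\section{Whiskered vertices}\label{sec:whisker}

In this section we compare boxes with whiskered vertices to plain boxes, and we show that whiskered vertices arise when an edge is deleted.

\subsection{Removing whiskers}

\begin{lemma}\label{lem:moves}
Let $\bb$ be a box.
\begin{enumerate}
\item Let $x$ be whiskered, and let $\bb$ have a class of type $(k,d)$ and weight $\kappa$. Then either the box with $x$ pinned has a class of type $(k,d)$ and weight $\kappa$, or the box with $x$ deleted has a class of type $(k-1,d)$ and weight $\kappa-1$.
\item Let $y$ be open and have a whiskered neighbor. Then the exact sequence
\begin{equation}\label{eq:open}
0\to J^kC(y\text{ pinned})\to J^kC(y\text{ open})\to J^kC(y\text{ deleted})\to0
\end{equation}
splits.
\item Let $x,y$ be adjacent and deleted, and let $\bb$ have a class of type $(k,d)$ and weight $\kappa$. Then either the box with $x,y$ pinned has a class of type $(k+1,d)$, or the box with $x,y$ open has a class of type $(k,d)$. In both cases the weight is $\kappa$.
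\end{enumerate}
\end{lemma}
\begin{proof}
(1) The states with $a_x=2$ give an exact sequence
\begin{equation}\label{eq:whisker}
0\to J^{k-1}C(x\text{ deleted})\to J^kC(x\text{ whiskered})\to J^kC(x\text{ pinned})\to0,
\end{equation}
whose first map raises the size by $2$.

(2) Let $x$ be a whiskered neighbor of $y$. The substitution $e_x\mapsto e_x+e_y$ is a chain map and a section. It respects the filtration, because changing $(a_x,a_y)$ from $(2,0)$ to $(1,1)$ does not lower the cost.

(3) Let the cocycle $\xi$ represent the class. Then $e_xe_y\xi$ is a cocycle in $J^{k+1}C(x,y\text{ pinned})$. If it is a coboundary, then $\xi=\partial\eta$ in $C(\bb)$ for some $\eta$ with $e_xe_y\eta\in J^{k+1}$. Then $\xi+e_x\eta+e_y\eta$ is a cocycle in $J^kC(x,y\text{ open})$. It restricts to $\xi$, so it is not a coboundary.
\end{proof}

\begin{definition}
A box is \emph{admissible} if every deleted vertex has a whiskered neighbor, and the isolated vertices of $G[U]$ can be assigned pairwise distinct deleted neighbors, called their \emph{partners}.
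\end{definition}

\begin{proposition}\label{prop:real}
Let an admissible box have a class of type $(k,d)$ and weight $\kappa$. Then some plain box has a class of type $(k',d)$ and weight $\kappa'$, where $k'\le k$ and $\kappa'\le\kappa$. If $G[U]$ is connected and $U$ has a deleted neighbor, then we can also require that $k'=k$ or $\kappa'<\kappa$.
\end{proposition}
\begin{proof}
We use induction on $|U|$. By Lemma~\ref{lem:moves}(2), we may open all deleted vertices other than the partners. Let $K$ be a component of $G[U]$.

\emph{Case $|K|\ge3$.} Apply Lemma~\ref{lem:moves}(1) to a vertex $x$ such that $K\setminus x$ is connected. Both resulting boxes are admissible.

\emph{Case $K=\{x\}$.} Let $y$ be the partner of $x$. Lift the class to the box with $y$ open, by Lemma~\ref{lem:moves}(2). If the lift has nonzero image in the box with $x$ pinned, we keep the type and the weight. Otherwise, by \eqref{eq:whisker}, it comes from a class of type $(k-1,d)$ with $x$ deleted and $y$ open. The restriction of that class to the box with $x,y$ deleted maps to the original class, so it is nonzero. It has weight $\kappa-1$, and we apply Lemma~\ref{lem:moves}(3).

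\emph{Case $K=\{x,z\}$.} If the class maps to zero when $z$ is pinned, then \eqref{eq:whisker} gives a class with $z$ deleted, and $z$ is a partner of $x$. If it has nonzero image when both $x$ and $z$ are pinned, we are also done. In the remaining case it is represented by a cocycle $e_x\xi+e_z\xi'+e_xe_z\eta$, where $\xi,\xi',\eta$ involve neither $e_x$ nor $e_z$, and $e_x\xi$ is a class of the box with $x$ whiskered and $z$ pinned. Interchange $e_x$ and $e_z$, and regard $x,z$ as open. The values $(2,1),(1,2),(2,2)$ of $(a_x,a_z)$ become $(0,1),(1,0),(1,1)$. So we obtain a cocycle
\[
e_z\xi+e_x\xi'+e_ze_x\eta\in J^{k-1}C(x,z\text{ open}).
\]
Suppose that it is a coboundary. Delete $x$, and then apply the first map of \eqref{eq:whisker}. This shows that the class $e_x\xi$ dies when $z$ is opened, contrary to Lemma~\ref{lem:moves}(2). Hence we have a class of type $(k-1,d)$ and weight $\kappa$.

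For the last assertion, fix $x_0\in U$ with a deleted neighbor $y$, and keep $y$ deleted. Remove the other vertices of $U$ by Lemma~\ref{lem:moves}(1), keeping $U$ connected and opening all deleted vertices other than $y$ after each step. Finish with the case $K=\{x_0\}$. Every step that lowers the level also lowers the weight.
\end{proof}

\subsection{Deleting and contracting an edge}

A \emph{complex over the states} of a set is a cochain complex $\Xi=\bigoplus_a\Xi_a$, decomposed as a graded vector space, such that $\partial\Xi_a\subseteq\bigoplus_{a'\ge a}\Xi_{a'}$. Any graph on that set filters $\Xi$ by cost. For a new vertex $w$, let $\Xi^w$ be the tensor product of $\Xi$ with the two-term complex of a whiskered vertex $w$, which lives in sizes $1$ and $2$. We write $\Xi^{uv}=(\Xi^u)^v$.

The next lemma plays the role of Meshulam's edge deletion sequence for independence complexes~\cite{Mes03}.

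\begin{lemma}\label{lem:edge}
Let $e=uv$ be an edge of a graph $H$, let $w$ be the new vertex of $H/e$, and let $\Xi$ be a complex over the states of $V(H)\setminus\{u,v\}$.
\begin{enumerate}
\item If $H^i(J^k_H\Xi^{uv}/J^k_{H-e}\Xi^{uv})\ne0$, then $H^i(J^k_{H/e}\Xi^w)\ne0$.
\item If $H^i(J^k_{H/e}\Xi^w)\ne0$, then $H^{i+2}(J^{k+1}_H\Xi^{uv})\ne0$.
\end{enumerate}
\end{lemma}

The quotient in (1) involves only states with $a_u=a_v=1$. In the applications it is therefore irrelevant whether $u$ and $v$ start out open, pinned or whiskered.

\begin{proof}
Put $f=f_H$. Let $M_0,M_u,M_v,M_{uv}$ be the subcomplexes of $\Xi$ on the states with
\[
f(a)\ge k-1,\qquad f(a+u)\ge k,\qquad f(a+v)\ge k,\qquad f(a+u+v)\ge k+1,
\]
respectively. We have $f_{H/e}(a+w)=\max\{f(a+u),f(a+v)\}$. So $J^k_{H/e}\Xi^w$ is a mapping cone of the inclusion $M_u+M_v\subseteq M_0$. It is quasi-isomorphic to $Q=M_0/(M_u+M_v)$ with sizes raised by $2$. The states of $Q$ are those with $f(a)=f(a+u)=f(a+v)=k-1$.

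(1) With the same shift, the quotient in (1) is the part of $Q$ on the states with $f_{H-e}(a+u+v)=k-1$. We show that this condition holds for both or for neither of two states $a\le a'$ of $Q$, so that this part is a direct summand. Apply Lemma~\ref{lem:tutte} to $H-e$. The space $L(a+u)$ is spanned by $L(a)$ and a vector $\rho$ with nonzero $u$th coordinate. As $L(a+u)\subseteq L(a'+u)$, the space $L(a'+u)$ is spanned by $L(a')$ and the same $\rho$. The form $\alpha_v$ vanishes on $L(a)$ and on $L(a')$. Hence, for both states, the condition says that $\alpha_v(\rho)=0$.

(2) Let $p,r$ be the states $1,2$ of $w$. Let $o,p_u,p_v,r'$ be the states $(1,1),(1,2),(2,1),(2,2)$ of $(u,v)$. Choose signs so that $\partial p=r$, $\partial o=p_u-p_v$ and $\partial p_u=\partial p_v=r'$. Then
\[
J^k_{H/e}\Xi^w=p(M_u+M_v)\oplus rM_0,\qquad
J^{k+1}_H\Xi^{uv}=oM_{uv}\oplus p_uM_u\oplus p_vM_v\oplus r'M_0 .
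\]
The rule $o\mapsto0$, $p_u,p_v\mapsto p$, $r'\mapsto r$ defines a chain map from the second complex to the first. It suffices to construct a section.

Let $\chi$ be the projection of $\Xi$ onto $M_u$ along the other states. Define $\sigma:\Xi^w\to\Xi^{uv}$ by
\[
\sigma(r\xi)=r'\xi,\qquad
\sigma(p\xi)=p_u\,\chi\xi+p_v\,(1-\chi)\xi-o\,\chi\partial(1-\chi)\xi .
\]
It is the sum of the chain map $p\mapsto p_v$, $r\mapsto r'$ and of $\partial h+h\partial$, where $h(p\xi)=o\,\chi\xi$ and $h(r\xi)=0$. So $\sigma$ is a chain map. It remains to check that $\chi\partial(1-\chi)M_v\subseteq M_{uv}$.

Let $a\le a'$, where $a$ is a state of $M_v$ but not of $M_u$, and $a'$ is a state of $M_u$. Then $f(a)=k-1$, and $\alpha_u$ vanishes on $L(a)$ while $\alpha_v$ does not. If $f(a')\ge k$, the edge $e$ gives $f(a'+u+v)\ge k+1$. If $f(a')=k-1$, then $L(a'+u)=L(a')\cap\ker\alpha_u\supseteq L(a)$. So $\alpha_v$ does not vanish on $L(a'+u)$, and again $f(a'+u+v)\ge k+1$.
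\end{proof}

\subsection{Fully whiskered boxes}

For $B\subseteq V$, let $\W(B)$ be the complex of the box of $G[B]$ in which every vertex is whiskered. The state $(2,\dots,2)$ is a class of type $(|B|,0)$.

\begin{definition}
Let $\lambda(B)=\lambda_G(B)$ be the least level of a class of excess zero of $\W(B)$. In particular, $\lambda(\emptyset)=0$.
\end{definition}

Parts (1) and (2) of the following lemma are due to Wang and Lu \cite[Section~3]{WL26}, in a different language; see Remark~\ref{rem:mu}. We give short proofs based on Lemma~\ref{lem:edge}.

\begin{lemma}\label{lem:lambda}
Let $B\subseteq V$ be nonempty.
\begin{enumerate}
\item If $G[B]$ is connected, then every class of $\W(B)$ has excess zero.
\item We have $|B|/2<\lambda(B)\le|B|$, and $\W(B)$ has a class of type $(k,0)$ for all $\lambda(B)\le k\le|B|$.
\item The function $\lambda$ is additive over the components of $G[B]$. Every graded class of $\W(B)$ has excess at most $c(B)$ and strand at least $\lambda(B)$.
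\item We have $\lambda(B)\le\lambda_H(B)$ for every spanning subgraph $H$ of $G$. If $B$ and $B'$ are disjoint, then $\lambda(B\cup B')\le\lambda(B)+\lambda(B')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e$ be an edge of $G[B]$. By Lemma~\ref{lem:edge}, a class of $\W(B)$ of type $(k,d)$ yields a class of the same type for $G-e$, or a class of type $(k+1,d)$ for $G$.

(1) Choose a counterexample with the fewest vertices, then with the highest level, and then with the fewest edges. By the preceding remark it is a tree. For a single vertex the only type is $(1,0)$, so the tree has a leaf $x$. If $x$ is pinned, the cost does not depend on the state of its neighbor, and every $J^k$ is acyclic. Lemma~\ref{lem:moves}(1) now gives a counterexample on $B\setminus x$.

(2) The only state of size at most $|B|$ is $(1,\dots,1)$, which is not a cocycle. So $2\lambda(B)>|B|$. Suppose that there is a class of type $(k,0)$ with $k<|B|$. Take a minimal spanning subgraph of $G[B]$ with such a class. It has an edge, since otherwise $(2,\dots,2)$ is the only state with $|a|=2f(a)$. By the remark above it has a class of type $(k+1,0)$, which persists in $G[B]$.

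(3) If $K_1,\dots,K_c$ are the components, then $p_{\W(B)}=(1+y/x)^{c-1}\prod p_{\W(K_i)}$ by \eqref{eq:kunneth}. Now use (1) and \eqref{eq:split}.

(4) Classes of excess zero persist when edges are added. For the second assertion, remove the edges between $B$ and $B'$ and apply (3).
\end{proof}

\begin{remark}\label{rem:mu}
The states of $\W(B)$ of cost at most $s$ form the cost complex $\Theta(G[B],s)$ of~\cite{GS26}. Up to regrading, $J^k\W(B)$ is the chain complex of the complex $\Gamma_{|B|-k}(G[B])$ of that paper. Wang and Lu \cite[Theorem~3.2]{WL26} determined when the latter has nonzero homology. Their result gives $\lambda(B)=\mu(G[B])+c(B)$, where $\mu$ is the largest size of an edge set containing at most half of the edges of each cycle. We do not use this formula. If $G[B]$ is factor-critical, the coboundary of $(1,\dots,1)$ shows directly that $\lambda(B)=(|B|+1)/2$.
\end{remark}

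\section{A truncated complex}\label{sec:trunc}

We now replace $C(\bb)$ by a larger complex that can be truncated according to the number of connected components.

Let $\bb$ be a box of $G$. In the exterior algebra on $b_v,t_v$, $v\in V\setminus Y$, with differential given by left multiplication by $\sum(b_v+t_v)$, consider the subcomplex
\[
\Omega(\bb)=\operatorname{span}\{\,b_Bt_T:\ U\subseteq B,\ P\subseteq B\cup T\,\}.
\]
The monomial $b_Bt_T$ has size $|B|+|T|$. Let $B^\circ$ be the set of non-isolated vertices of $G[B]$, and call $(B^\circ,T)$ the \emph{label} of the monomial. Its state is $2$ on $T$, $1$ on $B^\circ\setminus T$, and $0$ elsewhere. This makes $\Omega(\bb)$ a complex over the states of $V$. For a spanning subgraph $H$ of $G$, the cost of $b_Bt_T$ is $|T|+\nu(H[B\setminus T])$.

If $v\in T$, the cost does not depend on whether $v\in B$. So for $v\in O\cup P$ the multiples of $t_v$ form an acyclic subcomplex of each $J^k$. Dividing out these subcomplexes one after another leaves $J^kC(\bb)$. Hence \emph{$\Omega(\bb)$ and $C(\bb)$ have the same classes and the same graded classes}.

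Let $\delta$ be the part of $\partial$ that preserves the label. It adds to $B$ a vertex outside $N[B]$, and so raises $c(B)$ by one. The other terms of $\partial$ enlarge the label and do not raise $c(B)$.

\begin{definition}
For $m\in\mathbb Z$, let $\G^m(\bb)$ be the subcomplex of all $\xi\in\Omega(\bb)$ such that $\xi$ and $\partial\xi$ involve only monomials with $c(B)\le m$. Put
\[
\Omega^m(\bb)=\Omega(\bb)/\G^m(\bb).
\]
We write $\Omega^m_H(\bb)$ when the cost is computed in a spanning subgraph $H$. The truncation itself always refers to $G$.
\end{definition}

This is a step of Deligne's d\'ecalage~\cite{Del71} of the filtration by $c(B)$. Explicitly, $\G^m$ is spanned by the monomials with $c(B)<m$ and the $\delta$-cocycles with $c(B)=m$. So $\G^m$ and $\Omega^m$ are still direct sums over the labels, as vector spaces. On each label, $\G^m$ carries the $\delta$-cohomology with $c(B)\le m$, and $\Omega^m$ carries that with $c(B)>m$. For $m<0$ we have $\Omega^m=\Omega$. For $m\ge0$, classes of negative excess are not excluded. Weights are defined as for $C(\bb)$.

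Let $\iota_v=\partial/\partial t_v$. It satisfies $\partial\iota_v+\iota_v\partial=1$, anticommutes with $\delta$, and lowers the cost by at most one. If $v\in O\cup U$, it acts on $\G^m(\bb)$ and $\Omega^m(\bb)$. So these complexes are proper whenever $\bb$ is. If $v\in P$, then $\iota_v$ maps $\Omega^m(\bb)$ to the complex of the box with $v$ opened, which contains $\Omega^m(\bb)$.

\begin{proposition}\label{prop:trunc}
Let $\bb$ be a proper box, and compute the cost in $G$.
\begin{enumerate}
\item The map $H^{2k+d}(J^k\Omega(\bb))\to H^{2k+d}(J^k\Omega^m(\bb))$ is bijective for $d\ge m$ and surjective for $d=m-1$.
\item Let $\Omega^m(\bb)$ have a class of type $(k,d)$ and weight $\kappa$, where $d<m$. Then there are $j\ge1$ and a box $\bb'$, obtained by opening at most $j$ pinned vertices, such that $\Omega^m(\bb')$ has a class of type $(k-j,d+1)$. Its weight is at most $\kappa+1-j$.
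\end{enumerate}
\end{proposition}
\begin{proof}
(1) Filter $\gr\G^m$ by $B^\circ$. The piece belonging to $B^\circ$ is a direct sum, over $T'\subseteq V\setminus B^\circ$, of tensor products of $\gr\W(B^\circ)$, the monomial $t_{T'}$, and a truncated $\delta$-complex. The cohomology of the first factor has excess at most $c(B^\circ)$, by Lemma~\ref{lem:lambda}(3). The second factor has excess $-|T'|$. The third has excess $|B\setminus B^\circ|\le m-c(B^\circ)$. Hence all graded classes of $\G^m$ have excess at most $m$. By \eqref{eq:split}, all its classes have excess at most $m-1$, and (1) follows.

(2) Take commuting variables $z_v$, $v\in V\setminus Y$, each of size $2$ and cost $1$. For a monomial $z^\beta$, let $\bb_\beta$ be obtained from $\bb$ by opening the pinned vertices in the support of $\beta$. On the $\K[z]$-module
\[
\E=\bigoplus_\beta\Omega^m(\bb_\beta)\,z^\beta
\]
consider the operator $D=\partial+\sum z_v\iota_v$. It raises the size by one and does not lower the cost. Its square is $\theta=\sum z_v$, which raises the cost. Thus $\gr\E$ is a complex, and $\E/\theta\E$ is a filtered complex.

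We claim that $\gr\E$ has no cohomology of excess at most $m$. Filter it by $B^\circ$. Each piece is a tensor product, with one factor for every component $K$ of $G[B^\circ]$ and one for the remaining vertices.

The factor of $K$ is $\gr(\W(K)[z_v:v\in K])$. Its basis vector $b_Kt_Tz^\beta$ has excess $|K\setminus T|-2\nu(G[K\setminus T])\ge0$. If the excess is zero, then $G[K\setminus T]$ has a perfect matching, and every term of $D$ preserves the cost. So a cocycle of excess zero is killed by $D$ itself, hence by $\sum_{v\in K}z_v$, and it is zero. The cohomology of this factor therefore has excess at least $1$.

The last factor has differential $\delta+\sum_{v\notin B^\circ}z_v\iota_v$, and it is graded by $\beta+\mathbf 1_T$. Suppose that $v$ occurs in this multidegree. Then $z_v\iota_v$ maps the part with $v\in T$ isomorphically onto the part with $v\notin T$, since pinning imposes no condition at $v$ on either part. So only multidegree zero has cohomology. There the factor is a truncated $\delta$-complex, whose cohomology has excess greater than $m-c(B^\circ)$. This proves the claim.

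Multiplication by $\theta$ is injective on $\gr\E$ and preserves the excess. So $\E/\theta\E$ has no graded class of excess less than $m$. Fix $v_0\in O\cup U$. The homotopy $\iota_{v_0}$ makes $\E/\theta\E$ proper, whence $H^{2k+d}(J^k(\E/\theta\E))=0$.

Now eliminate $z_{v_0}$, and filter $J^k(\E/\theta\E)$ by the degree in $z$. The part of degree zero is the quotient complex $J^k\Omega^m(\bb)$, and the other pieces are the complexes $J^{k-|\beta|}\Omega^m(\bb_\beta)z^\beta$. The given class has nonzero image under the connecting map. So one of these pieces, with $j=|\beta|\ge1$, has cohomology of excess $d+1$. The size changes by $1-2j$, and at most $j$ vertices are opened. This gives the bound on the weight.
\end{proof}

We refer to an application of part (2) as a \emph{descent}. A descent raises the excess by one and increases neither the strand nor the weight. If it lowers the strand, it also lowers the weight. It keeps the box proper, and keeps it admissible if it was.

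\section{Dominating sets and minimum depth}\label{sec:dom}

In this section we extract vertex sets with small $\lambda$ from graded classes, and we prove Theorem~\ref{intro-dom}. For $Z\subseteq V$, put $G_Z=G[V\setminus N[Z]]$.

\begin{proposition}\label{prop:split}
Let $H$ be a spanning subgraph of $G$, and let $\bb$ be a box without deleted vertices. Suppose that $\Omega^m_H(\bb)$ has a graded class of level $k$ and strand at most $s$. Then one of the following holds:
\begin{enumerate}
\item[\textup{(a)}] there is a set $X\supseteq P\cup U$ with $\lambda_G(X)\le k$;
\item[\textup{(b)}] there is a nonempty set $Z$ with $N(Z)\cap U=\emptyset$ such that $\Omega_H^{m-c(Z)}(\bb|_{G_Z})$ has a graded class of strand at most $s-\lambda_H(Z)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The \emph{blocks} of a label $(B^\circ,T)$ are the components of $G[B^\circ]$ and the singletons outside $B^\circ$. A block $K$ has cost $|K\cap T|+\nu(H[K\setminus T])$, and these numbers add up to the cost of the label. Call $K$ \emph{paid} if there is a set $X_K$ with $K\cap(P\cup U)\subseteq X_K\subseteq K$ such that $\lambda_G(X_K)$ is at most the cost of $K$. If some label of cost $k$ has only paid blocks, then (a) holds by Lemma~\ref{lem:lambda}(4). Assume that there is no such label.

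Put $\mathcal C=\gr\Omega^m_H(\bb)$. Along the differential of $\mathcal C$, labels grow and the total cost is constant. So each new block is a union of old blocks, and its cost is the sum of their costs. By Lemma~\ref{lem:lambda}(4), every unpaid new block contains an unpaid old block. Let $\D$ be a family of nonempty vertex sets that is closed under taking nonempty subsets. Then the labels with no unpaid block in $\D$ form a subcomplex $\mathcal C_\D$. If $\D$ consists of all nonempty sets, then $\mathcal C_\D$ vanishes in level $k$. It therefore suffices to prove:
\begin{quote}
if $\mathcal C/\mathcal C_\D$ has cohomology of strand at most $s$, then (b) holds.
\end{quote}

We use induction on $|V|$, and then on $|\D|$. The quotient is zero for $\D=\emptyset$. Let $K$ be a maximal member of $\D$, and put $\D'=\D\setminus\{K\}$. By induction we may assume that $\mathcal C_{\D'}/\mathcal C_\D$ has cohomology of strand at most $s$. Its labels have $K$ as an unpaid block.

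For every monomial with such a label, $K$ is a component of $G[B]$. This is clear for $|K|\ge2$, and an unpaid singleton lies in $(P\cup U)\setminus T\subseteq B$. Hence $B\cap N(K)=\emptyset$, and in particular $U\cap N(K)=\emptyset$. With $\mathcal C'=\gr\Omega_H^{m-1}(\bb|_{G_K})$, we obtain
\[
\mathcal C_{\D'}/\mathcal C_\D\cong\mathcal A\otimes\mathcal T\otimes\mathcal C'_{\D'} .
\]
Here $\mathcal A$ is the sum of those $\gr^j\W_H(K)$ for which $K$ is unpaid at cost $j$. The factor $\mathcal T$ has zero differential and is spanned by the $t_T$ with $P\cap N(K)\subseteq T\subseteq N(K)$.

The elements of $\mathcal T$ have strand zero, and the cohomology of $\mathcal A$ has strand at least $\lambda_H(K)$ by Lemma~\ref{lem:lambda}(3). So $\mathcal C'_{\D'}$ has cohomology of strand at most $s-\lambda_H(K)$. By the long exact sequence, the same is true of $\mathcal C'$ or of $\mathcal C'/\mathcal C'_{\D'}$. In the first case take $Z=K$. In the second case, induction gives a set $Z'\subseteq V(G_K)$, and we take $Z=K\cup Z'$. Both $c$ and $\lambda_H$ are additive on this union.
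\end{proof}

\begin{corollary}\label{cor:dom}
Suppose that a box with only pinned and whiskered vertices has a graded class of strand at most $s$. Then $G$ has a dominating set $X\supseteq U$ with $\lambda(X)\le s$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:split} with $H=G$ and $m=-1$. The level is at most $s$, since the excess is nonnegative. In case (a) take $X=V$. In case (b), add $Z$ to the set obtained for $G_Z$ by induction on $|V|$.
\end{proof}

\begin{theorem}\label{thm:dom}
Let $G$ be a graph without isolated vertices, and let $B$ be a dominating set. If $\lambda(B)\le q\le\nu(G)$, then $g_G(q)=0$.
\end{theorem}
\begin{proof}
Among the dominating sets with $\lambda(B)\le q$, choose one with the fewest vertices, and then with the most edges in $G[B]$. Assign each vertex outside $B$ to one of its neighbors in $B$. Let $U\subseteq B$ be the set of vertices to which something is assigned.

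We first show that every component $K$ of $G[B]$ meets $U$. Suppose that $K$ does not. If $|K|\ge2$, replace $K$ by the smaller color class of a spanning tree of $G[K]$. This class has at most $|K|/2<\lambda(K)$ elements, so we obtain a smaller dominating set without increasing $\lambda$. If $K=\{x\}$, replace $x$ by one of its neighbors, as in~\cite{BC79}. The new set is dominating and spans more edges, and $\lambda$ has not increased. Both outcomes contradict the choice of $B$.

\emph{Case $|B|\le q$.} A vertex of $B\setminus U$ has a neighbor in $B$, so it could be omitted from $B$. Hence $U=B$, and the assignment is a spanning forest of $|B|$ stars, each with at least one edge. Adding edges one at a time, we reach a spanning subgraph with matching number $q$ and no isolated vertices. By Lemma~\ref{lem:top} it has a class of type $(q,0)$, which persists in $G$.

\emph{Case $|B|>q$.} By Lemma~\ref{lem:lambda}(2), $\W(B)$ has a class of type $(q,0)$. Apply Lemma~\ref{lem:moves}(1) to the vertices of $B\setminus U$, in order of decreasing distance from $U$ in $G[B]$. Suppose that its second alternative occurs, for the first time at $x$. Then some box on $B\setminus x$ with only pinned and whiskered vertices has a class, and hence a graded class, of strand $q-1$. Its whiskered vertices include $U$ and a neighbor of $x$. The set provided by Corollary~\ref{cor:dom} therefore dominates $G$, contrary to the minimality of $B$.

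So the box of $G[B]$ with $U$ whiskered and $B\setminus U$ pinned has a class of type $(q,0)$. For $u\in U$, substitute for $e_u$ the sum of the $e_y$ with $y$ assigned to $u$. This is an injective chain map into the plain box of $G$ with pinned set $B$. It preserves the size and does not lower the cost. We obtain a nonzero cocycle of size $2q$ in $J^q$, so $g_G(q)=0$.
\end{proof}

\section{Monotonicity of the normalized depth function}\label{sec:main}

\subsection{An extremal class}\label{subsec:extremal}
In this subsection we assume, for a contradiction, that $G$ has no isolated vertices and that $g_G(r+1)>g_G(r)$ for some $1\le r<\nu(G)$.

Consider all classes of level at most $r+1$ of all plain boxes. Choose one with the least excess $m$, then with the least weight $\kappa$, and then with the largest level $q$. Let $\bb$ be its box, with open set $O$ and pinned set $P$. Since $m\le g_G(r)<g_G(r+1)$, we have $q\le r$. The box with all vertices pinned has a class of type $(k,|V|-2k)$ for each $k\le r+1$, and these excesses are at least $g_G(r+1)$. So $\bb$ is proper, and $q\ge1$. By our choice:
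\begin{enumerate}
\item[(M1)] no plain box has a class of level at most $q+1$ and excess less than $m$;
\item[(M2)] a class of a plain box with level at most $q+1$ and excess $m$ has weight at least $\kappa$, and has weight greater than $\kappa$ if its level is $q+1$.
\end{enumerate}

\begin{lemma}\label{lem:level}
Let $H$ be a spanning subgraph of $G$, and let $\bc$ be a proper admissible box. Every graded class of $\Omega^m_H(\bc)$ of strand at most $q+m$ has level at most $q$.
\end{lemma}
\begin{proof}
Otherwise, by \eqref{eq:split}, $\Omega^m_H(\bc)$ has a class of type $(k,d)$ with $k\ge q+1$ and $k+d\le q+m$. Let $e$ be an edge of $G$ that is not in $H$ and has no deleted end. Either the class survives in $J^k_{H+e}$, or $H^{2k+d-1}(J^k_{H+e}/J^k_H)\ne0$. In the second case, Lemma~\ref{lem:edge} gives a class of type $(k+1,d-1)$ of $\Omega^m_{H+e}(\bc')$, where $\bc'$ is obtained by whiskering both ends of $e$. This box is again proper and admissible. So we may assume that $H=G$.

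We have $d\le m-1$. By descents we reach a class of excess $m-1$ and strand at most $q+m$, hence of level at most $q+1$. By Propositions~\ref{prop:trunc}(1) and~\ref{prop:real}, this contradicts (M1).
\end{proof}

Let $E$ be the set of edges lying in those components of $G[O]$ that have at least three vertices. For a forest $A\subseteq E$, let $V(A)$ be the set of ends of its edges. Let $\bb_A$ be obtained from $\bb$ by whiskering $V(A)$.

\begin{lemma}\label{lem:forest}
If $A\subseteq E$ is a nonempty forest, then $\Omega^m(\bb_A)$ has no class of type $(q+|A|,\,m-|A|+1)$.
\end{lemma}
\begin{proof}
Let $\bc$ be an admissible box with whiskered set $U\ne\emptyset$. Call a class of $\Omega^m(\bc)$ \emph{critical} if it has strand $q+m+1$, excess at most $m$, and weight at most $\kappa$.

\emph{Claim. A critical class has weight $\kappa$. If $G[U]$ is connected, then all vertices of $N(U)$ are pinned.}

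Descend to excess $m$ and apply Proposition~\ref{prop:trunc}(1). We obtain a class of an admissible box with level at most $q+1$. By Proposition~\ref{prop:real} and (M2), its weight is at least $\kappa$. So the weight has been $\kappa$ throughout, the strand has not dropped, and the level is $q+1$. Suppose that $G[U]$ is connected and that $y\in N(U)$ is open or deleted in $\bc$; descents do not affect this. If $y$ is open, then by Lemma~\ref{lem:moves}(2) we may pin it or delete it. Pinning would lower the weight, which we have just excluded. So we may take $y$ deleted, and the last assertion of Proposition~\ref{prop:real} contradicts (M2). This proves the claim.

Suppose that a class as in the lemma exists, and write its type as $(k,d)$. Its weight is $\kappa+1-(|V(A)|-|A|)\le\kappa$, so it is critical. By the claim, $A$ is a tree and $U=V(A)$ is a component of $G[O]$. By the definition of $E$ we have $|A|\ge2$, that is, $d\le m-1$.

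Let $x\in N(U)$. It is pinned, and it is never isolated in $G[B]$. So there is an exact sequence
\[
0\to J^k\Omega^m(x\text{ whiskered})\to J^k\Omega^m(x\text{ pinned})\to t_x\,J^{k-1}\Omega^m(x\text{ deleted})\to0 .
\]
A nonzero image of our class on the right would be a critical class of type $(k-1,d+1)$ with a deleted neighbor of $U$. This is excluded by the claim. So there is a critical class of type $(k,d)$ with $U\cup\{x\}$ whiskered. Repeating the argument, we may assume that $U$ is a component of $G$.

Descend to excess $m-1$ and apply Proposition~\ref{prop:trunc}(1). We obtain a class of type $(k',m-1)$, with $k'\le q+2$, of $\W(U)\otimes C'$, where $C'$ comes from a plain box of $G[V\setminus U]$. By \eqref{eq:kunneth} and Lemma~\ref{lem:lambda}, $C'$ has a graded class of type $(k'-\ell,m-1)$ for some $\ell>|U|/2\ge\nu(G[U])$. Now make all vertices of $U$ open. By Lemma~\ref{lem:top} and \eqref{eq:kunneth}, the resulting plain box has a class of excess $m-1$ and level $k'-\ell+\nu(G[U])\le q+1$. This contradicts (M1).
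\end{proof}

\begin{lemma}\label{lem:lift}
The complex $\Omega^m_{G-E}(\bb)$ has a class of type $(q,m)$.
\end{lemma}
\begin{proof}
Let $A\subseteq E$ be a forest. The complex $\Omega^m(\bb_A)$ is the tensor product of a complex over the states of $V\setminus V(A)$ with one two-term complex for each vertex of $V(A)$. Keep only one two-term factor for each tree of $A$. The result is a complex $\Xi(A)$ over the states of $V(G/A)$, and $\Xi(\emptyset)=\Omega^m(\bb)$.

Let $H$ be a spanning subgraph of $G/A$, and let $\bar e$ be an edge of $H$ that is the image of some $e\in E$. Then $A+e$ is a forest, and Lemma~\ref{lem:edge}(1) gives
\begin{equation}\label{eq:contract}
H^i\bigl(J^q_H\Xi(A)/J^q_{H-\bar e}\Xi(A)\bigr)\ne0\ \Longrightarrow\ H^i\bigl(J^q_{H/\bar e}\Xi(A+e)\bigr)\ne0 .
\end{equation}

\emph{Claim. Let $A\ne\emptyset$, and let $H$ be obtained from $G/A$ by removing $t$ edges, each the image of an edge of $E$. Then $\Xi(A)$, filtered by $f_H$, has no class of type $(q,m-|A|+1)$.}

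We use induction on $t$. For $t=0$, apply Lemma~\ref{lem:edge}(2) once for each edge of $A$. A class as in the claim would give a class of $\Omega^m(\bb_A)$ of type $(q+|A|,m-|A|+1)$, contrary to Lemma~\ref{lem:forest}. For $t>0$, write $H=H'-\bar e$, where $\bar e$ is one of the removed edges. By induction, a class as in the claim dies in $J^q_{H'}$. By \eqref{eq:contract}, we obtain a class of type $(q,m-|A|)$ of $\Xi(A+e)$, filtered by $H'/\bar e$. This graph misses at most $t-1$ edges of $G/(A+e)$, all of them images of edges of $E$. This contradicts the induction hypothesis.

By Proposition~\ref{prop:trunc}(1), $\Omega^m(\bb)$ has a class of type $(q,m)$. Remove the edges of $E$ one at a time. By \eqref{eq:contract} with $A=\emptyset$ and the claim with $|A|=1$, each successive quotient has no cohomology in size $2q+m$. So the class lifts at every step.
\end{proof}

\subsection{Proof of the main theorem}

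\begin{theorem}\label{thm:main}
For every graph $G$ and every field $\K$, the function $g_G$ is non-increasing.
\end{theorem}
\begin{proof}
An isolated vertex adds $1$ to every value of $g_G$, so we may assume that there is none. Suppose that the theorem fails. We use the notation of Section~\ref{subsec:extremal} and put $H=G-E$.

Consider the pairs $(Z,\bc)$, where $Z\subseteq V$ and $\bc$ is a plain box of $G_Z$ whose open vertices lie in $O$, such that $\Omega_H^{m-c(Z)}(\bc)$ has a graded class of strand at most $q+m-\lambda_H(Z)$. By Lemma~\ref{lem:lift} and \eqref{eq:split}, $(\emptyset,\bb)$ is such a pair. Choose a pair with $|Z|$ maximal, taking $\bc=\bb$ if $Z=\emptyset$. Put $m'=m-c(Z)$ and $s=q+m-\lambda_H(Z)$.

\smallskip
\emph{Step 1: there are an integer $k$ and a dominating set $X$ of $G_Z$ such that $\lambda(X)\le k$, and $\Omega_H^{m'}(\bc)$ has a graded class of level $k$ and strand at most $s$.}

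Let $V_0$ be the set of open vertices of $\bc$ that are isolated in $H[V(G_Z)]$. Let $z\notin V_0$ be an open vertex with no pinned neighbor in $G_Z$. It lies on an edge $xz$ of $H$ with $x$ open. This edge is a component of $G[O]$, so $x$ is the only neighbor of $z$ in $G_Z$. For each edge arising in this way, fix one such end $z$ and put the other end $x$ into a set $V_1$. Let $\bc'$ be obtained from $\bc$ by pinning $V_1$, and $\bc''$ by pinning $V_0\cup V_1$. The pinned vertices of $\bc''$ dominate $G_Z$.

Pinning $x\in V_1$ affects only the labels with $x\notin B^\circ\cup T$. On such a label, the quotient of the $\delta$-complex by the monomials with $x\in B$ is a cone with apex $z$. So the inclusion is a quasi-isomorphism of $\delta$-complexes, before and after truncation. Hence $\gr\Omega_H^{m'}(\bc')$ and $\gr\Omega_H^{m'}(\bc)$ have the same cohomology.

For $v\in V_0$, multiplication by $t_v$ raises the $H$-cost by exactly one. So $\gr\Omega_H^{m'}(\bc')$ is a direct sum of complexes indexed by $T\cap V_0$. These are isomorphic up to shifts that preserve the strand. The summand with $V_0\subseteq T$ is also a summand of $\gr\Omega_H^{m'}(\bc'')$. It has cohomology of strand at most $s$, in some level $k$. Apply Proposition~\ref{prop:split} to $\bc''$. Alternative (b) would allow us to enlarge $Z$. So (a) holds, and it provides $X$.

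\smallskip
\emph{Step 2: bounding the level.}

We split $Z$ as $Z_1\sqcup Z_2$. The non-isolated vertices of $G[Z]$ go into $Z_1$. We then go through the isolated ones in some order. We put such a vertex into $Z_1$ if it has a neighbor outside $N(Z_1)$, for the current $Z_1$, and into $Z_2$ otherwise. At the end $N(Z_1)=N(Z)$, and $Z_1\ne\emptyset$ if $Z\ne\emptyset$.

Extend $\bc$ to a box $\tilde\bc$ of $G$ by whiskering $Z_1$, pinning $Z_2$ and deleting $N(Z)$. By construction it is admissible and proper. The part of $\gr\Omega^m_H(\tilde\bc)$ with $T\cap Z_2=\emptyset$ is a direct summand, isomorphic to
\[
\gr\W_H(Z_1)\otimes\K\,b_{Z_2}\otimes\gr\Omega_H^{m'}(\bc).
\]
It has cohomology of level $\ell=\lambda_H(Z_1)+k$ and strand at most $\lambda_H(Z_1)+|Z_2|+s=q+m$. We claim that
\begin{equation}\label{eq:count}
\ell\le q\qquad\text{and}\qquad\ell+|Z_2|\le q+m .
\end{equation}
The first inequality is Lemma~\ref{lem:level}. If $m'\ge0$, the second follows from $|Z_2|\le c(Z)\le m$. If $m'<0$, then $\Omega_H^{m'}(\bc)$ is not truncated, so its graded classes have nonnegative excess. Then $k\le s$, which is the second inequality.

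\smallskip
\emph{Step 3: the contradiction.}

The set $Z_1\cup X$ dominates all vertices outside $Z_2$, and $\lambda(Z_1\cup X)\le\ell$ by Lemma~\ref{lem:lambda}(4).

If $m=0$, then $Z\cup X$ is dominating, and $\lambda(Z\cup X)\le q$ by \eqref{eq:count}. Theorem~\ref{thm:dom} gives $g_G(r+1)=0$, which contradicts $g_G(r+1)>g_G(r)$.

Let $m\ge1$. Add $\min\{|Z_2|,q+1-\ell\}$ vertices of $Z_2$ to $Z_1\cup X$. By \eqref{eq:count}, the resulting set $B$ satisfies $\lambda(B)\le q+1$ and $|V\setminus N[B]|\le m-1$. The graph $G'=G[N[B]]$ is nonempty, has no isolated vertices, and is dominated by $B$. By Theorem~\ref{thm:dom} or Lemma~\ref{lem:top}, some plain box of $G'$ has a class of excess zero and level $\min\{q+1,\nu(G')\}$. Restore the missing vertices one at a time. The sequence \eqref{eq:open}, which is exact for every vertex, shows that each can be made open at the same excess or pinned at an excess larger by one. We obtain a class of a plain box of $G$ with level at most $q+1$ and excess at most $m-1$. This contradicts (M1).
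\end{proof}

The theorem also compares the squarefree powers of different graphs.

\begin{corollary}\label{cor:edge}
Let $uv$ be an edge of $G$, let $G'=G[V\setminus\{u,v\}]$, and let $1\le q\le\nu(G')$. Then $g_G(q+1)\le g_{G'}(q)$. Equivalently, $\pd I(G)^{[q+1]}\ge\pd I(G')^{[q]}$.
\end{corollary}
\begin{proof}
By Lemmas~\ref{lem:hochster} and~\ref{lem:moves}(3), $\min\{g_G(q),g_G(q+1)\}\le g_{G'}(q)$. The minimum is $g_G(q+1)$ by Theorem~\ref{thm:main}. The second form follows from the Auslander--Buchsbaum formula.
\end{proof}

Equality can hold in Theorem~\ref{intro-main} at a positive value of $g_G$.

\begin{example}
Let $G=C_7$, with vertex set $\mathbb Z/7$. Its independence complex is a M\"obius strip, so $g_G(1)=1$. By taking complements, a class of type $(2,0)$ would be a simplicial $2$-cycle supported on the triples $\{i,i+1,i+2\}$ and $\{i,i+1,i+4\}$. The pair $\{i,i+2\}$ lies in only one of these triples, so no triple of the first kind can occur. Then the pair $\{i,i+1\}$ excludes those of the second kind. Hence $g_G(2)>0$, and the values of $g_G$ are $1,1,0$.
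\end{example}

Ficarra, Herzog and Hibi~\cite{FHH23} showed that every non-increasing sequence of nonnegative integers is the normalized depth function of some squarefree monomial ideal. Which sequences come from graphs is not known. A first test is whether a positive value can be repeated more than once.

\begin{question}
Let $G$ be a graph without isolated vertices, and let $q+2\le\nu(G)$. Does $g_G(q)>0$ imply $g_G(q+2)<g_G(q)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BHZ18} M. Bigdeli, J. Herzog and R. Zaare-Nahandi, On the index of powers of edge ideals, \emph{Comm. Algebra} 46 (2018), 1080--1095.

\bibitem{BC79} B. Bollob\'as and E. J. Cockayne, Graph-theoretic parameters concerning domination, independence, and irredundance, \emph{J. Graph Theory} 3 (1979), 241--249.

\bibitem{BH93} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

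\bibitem{CFL25} M. Crupi, A. Ficarra and E. Lax, Matchings, squarefree powers, and Betti splittings, \emph{Illinois J. Math.} 69 (2025), 353--372.

\bibitem{DRS24} K. K. Das, A. Roy and K. Saha, Square-free powers of Cohen--Macaulay forests, cycles, and whiskered cycles, arXiv:2409.06021.

\bibitem{Del71} P. Deligne, Th\'eorie de Hodge, II, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 40 (1971), 5--57.

\bibitem{EHHM22} N. Erey, J. Herzog, T. Hibi and S. Saeedi Madani, Matchings and squarefree powers of edge ideals, \emph{J. Combin. Theory Ser. A} 188 (2022), Paper No. 105585.

\bibitem{EHHS24} N. Erey, J. Herzog, T. Hibi and S. Saeedi Madani, The normalized depth function of squarefree powers, \emph{Collect. Math.} 75 (2024), 409--423.

\bibitem{FHH23} A. Ficarra, J. Herzog and T. Hibi, Behaviour of the normalized depth function, \emph{Electron. J. Combin.} 30 (2023), Paper No. 2.31.

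\bibitem{GS26} R. Ghosh and S. Selvaraja, Cohen--Macaulay squarefree powers of edge ideals of very well-covered graphs, arXiv:2603.02824.

\bibitem{KSS14} T. Kaiser, M. Stehl\'ik and R. \v{S}krekovski, Replication in critical graphs and the persistence of monomial ideals, \emph{J. Combin. Theory Ser. A} 123 (2014), 239--251.

\bibitem{LP09} L. Lov\'asz and M. D. Plummer, \emph{Matching theory}, AMS Chelsea Publishing, 2009.

\bibitem{Mes03} R. Meshulam, Domination numbers and homology, \emph{J. Combin. Theory Ser. A} 102 (2003), 321--330.

\bibitem{SF24} S. A. Seyed Fakhari, An increasing normalized depth function, \emph{J. Commut. Algebra} 16 (2024), 497--499.

\bibitem{WL26} Z. Wang and D. Lu, Depth formulas and monotonicity for powers of edge and complementary edge ideals, arXiv:2612.10682.

\end{thebibliography}

\end{document}
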